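\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CycSp}{\mathrm{CycSp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Pic}{\mathrm{Pic}}
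\newcommand{\Br}{\mathrm{Br}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\fr}{\mathsf{f}}
\newcommand{\ta}{\mathsf{t}}

\begin{document}

\title{The Picard and Brauer groups of cyclotomic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Picard group and the Brauer group of the $\infty$-category of cyclotomic spectra. The Picard group is $\ZZ\times\prod_p\ZZ_p^\times$; in particular, the circle acts trivially on every invertible cyclotomic spectrum. The Brauer group is $\prod_p\ZZ/2$, although the Brauer group of the sphere spectrum vanishes.

Both computations rest on a base change theorem, which implies that for any connective cyclotomic ring, $\ZZ$-linearization is bijective on Picard groups and injective on Brauer groups. Over $\ZZ$, dualizable cyclotomic modules are glued from perfect complexes with circle action along their Tate constructions, and both groups can be read off from the gluing data. We also treat the cyclotomic rings attached to number fields, and we compute the Picard group of cyclotomic $\THH(\ZZ)$-modules.
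\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}

Let $\TT$ be the circle group. A cyclotomic spectrum is a spectrum $X$ with a $\TT$-action, together with a $\TT$-equivariant Frobenius map
\[
\varphi_p\colon X\longrightarrow X^{tC_p}
\]
for each prime $p$. Cyclotomic spectra form a symmetric monoidal stable $\infty$-category $\CycSp$, in which topological Hochschild homology takes its values \cite{NS}.

Two basic invariants of such an $\infty$-category are its Picard group of invertible objects and its Brauer group of Azumaya algebras. For spectra these are $\ZZ$ and $0$ \cite{AG}. In this paper we compute both of them for $\CycSp$. To our knowledge, neither was previously known.

A direct computation runs into two difficulties. First, an invertible spectrum with $\TT$-action is a stable spherical fibration over $\mathbb{CP}^\infty$, and the obstruction theory for these involves the stable stems in all degrees. Second, the Tate construction is only lax symmetric monoidal, so the definition of $\CycSp$ does not yield a Mayer--Vietoris sequence for either group.

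Both difficulties disappear over $\ZZ$. Perfect complexes with $\TT$-action are generated by the unit, and it follows that the Tate construction is symmetric monoidal on them. The main work is therefore to compare the sphere with the integers.

We make this comparison in general. A \emph{cyclotomic ring} $A$ is a commutative algebra in $\CycSp$. We write $\Pic(A)$ and $\Br(A)$ for the Picard and Brauer groups of its $\infty$-category of cyclotomic modules.

\begin{maintheorem}[Theorem \ref{thm.base.change}]\label{intro.A}
Let $A\to B$ be a map of connective cyclotomic rings. Suppose that its fiber is $1$-connective and that each homotopy group of the fiber has finite exponent. Then $\Pic(A)\to\Pic(B)$ is bijective and $\Br(A)\to\Br(B)$ is injective. Moreover, every narrow Azumaya algebra over $B$ lifts to $A$.
\end{maintheorem}

\noindent
Narrowness essentially means having cells only in degrees $-1$, $0$ and $1$ (Definition \ref{defn.narrow}). By Serre's finiteness theorem, Theorem \ref{intro.A} applies to the map $A\to A\otimes\ZZ^\triv$ for every connective cyclotomic ring $A$.

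\subsection{Computations}

Given $u=(u_p)\in\prod_p\ZZ_p^\times$, let $\Sph(u)$ denote the sphere spectrum with trivial $\TT$-action, equipped with $u_p$ times its usual Frobenius at each prime $p$.

\begin{maintheorem}[Corollary \ref{cor.pic.sphere}]\label{intro.B}
The assignment $(n,u)\mapsto\Sigma^n\Sph(u)$ is an isomorphism
\[
\ZZ\times\prod_p\ZZ_p^\times\xrightarrow{\ \cong\ }\Pic(\CycSp).
\]
Base change identifies this group with $\Pic(\THH(\ZZ))$.
\end{maintheorem}

\begin{maintheorem}[Corollary \ref{cor.br.sphere}]\label{intro.C}
There is an isomorphism
\[
\Br(\CycSp)\cong\prod_p\ZZ/2 .
\]
Every class has a representative with underlying ring spectrum $\End(\Sph\oplus\Sigma\Sph)$. Every representative of a nonzero class has underlying ring spectrum $\End(X)$ for a finite spectrum $X$ of Euler characteristic zero.
\end{maintheorem}

Both computations extend to number fields. Let $K$ be a number field, let $\Delta\geq1$ be divisible by every prime that ramifies in $K$, and put $\cO=\cO_K[1/\Delta]$. Let $\Sph_\cO$ be the \'etale $\Sph$-algebra with $\pi_0=\cO$. It is a cyclotomic ring via the equivalence $\Sph_\cO\simeq\THH(\Sph_\cO)$. Write $\sigma_p$ for the Frobenius automorphism of $\cO_p=\cO\otimes\ZZ_p$.

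\begin{maintheorem}[Theorems \ref{thm.pic} and \ref{thm.br}]\label{intro.D}
There are exact sequences
\[
\cO^\times\xrightarrow{\ a\mapsto(\sigma_p(a)/a)_p\ }\prod_p\cO_p^\times\longrightarrow\Pic(\Sph_\cO)\longrightarrow\ZZ\times\Pic(\cO)\longrightarrow0
\]
and
\[
0\longrightarrow\prod_v\ZZ/2\longrightarrow\Br(\Sph_\cO)\longrightarrow\Br(\cO)\longrightarrow0 .
\]
Here $v$ runs over the maximal ideals of $\cO$, and $\Pic(\cO)$ and $\Br(\cO)$ are the classical groups. Base change along $\Sph_\cO\to\THH(\cO)$ is bijective on Picard groups and injective on Brauer groups.
\end{maintheorem}

\subsection{Further remarks}

\begin{remark}
The $p$th coordinate in Theorem \ref{intro.C} is a parity. After $\ZZ$-linearization, an Azumaya algebra is the endomorphism algebra of a perfect complex with $\TT$-action. Its Frobenius at $p$ comes from a Frobenius on that complex, but the latter may have odd degree. Since $\ZZ^{tC_p}$ is $2$-periodic, only the parity of the degree is well defined.
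\end{remark}

\begin{remark}
We do not determine whether $\Br(\Sph_\cO)\to\Br(\THH(\cO))$ is surjective. By Theorem \ref{intro.A}, a class outside its image would have no narrow representative. We also do not treat rings of integers at ramified primes.
\end{remark}

\subsection{Relation to earlier work}

The Picard group of genuine $G$-spectra was described by Fausk--Lewis--May \cite{FLM}. For finite $G$, Krause \cite{Krause} proved that $\ZZ$-linearization does not change it. The first assertion of Theorem \ref{intro.A} gives a cyclotomic counterpart of his theorem. For odd $p$, Ayala--Mazel-Gee--Rozenblyum \cite{AMR} computed the Picard group of genuine $C_{p^n}$-$\ZZ$-modules by gluing along Tate constructions and recording the gluing maps as units in homotopy fixed points of $\ZZ^{tC_p}$. We use that technique in \S\S\ref{sec.gluing}--\ref{sec.pic}, where $\ZZ_p^\times$ takes the place of their groups $(\ZZ/p^k)^\times$.

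Kaledin \cite{Kaledin} studied a $\ZZ$-linear theory of cyclotomic objects and related it to filtered Dieudonn\'e modules. The description in \S\ref{sec.gluing} is in the same spirit. Base change along $\Sph\to\ZZ^\triv$ is central to the work of Antieau--Mathew--Morrow--Nikolaus \cite{AMMN}. The connectivity estimate of \S\ref{sec.conn} is well known one prime at a time (see e.g.\ \cite{AN}), and \S\ref{sec.patch} adapts Milnor patching for ring spectra \cite[\S16.2]{SAG}.

Brauer groups of ring spectra were developed by Baker--Richter--Szymik \cite{BRS}, To\"en \cite{Toen} and Antieau--Gepner \cite{AG}. We use the definition of Hopkins--Lurie \cite{HL}, which does not require the unit to be compact.

\subsection{Outline}

Part \ref{part.one} is devoted to Theorem \ref{intro.A}.
\begin{itemize}
\item[\S\ref{sec.modules}:] We recall cyclotomic modules and Azumaya algebras.
\item[\S\ref{sec.conn}:] We bound the connectivity of $\TC$ on torsion cyclotomic spectra.
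\item[\S\ref{sec.patch}:] We patch dualizable modules along pullbacks and towers.
\item[\S\ref{sec.base}:] We prove Theorem \ref{intro.A}.
\end{itemize}
Part \ref{part.two} contains the computations.
\begin{itemize}
\item[\S\ref{sec.gluing}:] We describe dualizable cyclotomic $\cO$-modules by gluing data.
\item[\S\ref{sec.pic}:] We compute the Picard groups.
\item[\S\ref{sec.br}:] We compute the Brauer groups.
\end{itemize}

\subsection{Notation and conventions}

We work with $\infty$-categories throughout. We identify $\TT/C_p$ with $\TT$ in the usual way, and we identify abelian groups with their Eilenberg--Mac Lane spectra. A spectrum is $k$-connective if its homotopy groups vanish below degree $k$. Homotopy groups and connectivity of a cyclotomic spectrum always refer to its underlying spectrum. The letter $p$ ranges over all primes, including $2$.

\part{Base change for cyclotomic modules}\label{part.one}

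\section{Cyclotomic modules and Azumaya algebras}\label{sec.modules}

In this section we collect the definitions and formal facts that are used in the rest of the paper.

\begin{observation}\label{obs.NS}
The $\infty$-category $\CycSp$ is the lax equalizer of the identity functor of $\Sp^{B\TT}$ and the Tate constructions $(-)^{tC_p}$. We use the following facts \cite[Proposition II.1.5, Corollary II.1.7, Construction IV.2.1]{NS}.
\begin{enumerate}
\item It is stable and presentably symmetric monoidal. The forgetful functor $U\colon\CycSp\to\Sp$ is conservative and symmetric monoidal, and it preserves colimits.
\item The functor $U$ preserves the limit of any diagram whose underlying limit in $\Sp^{B\TT}$ is preserved by each $(-)^{tC_p}$.
\item The spectrum of maps from the unit $\Sph$ to $X$ is
\[
\TC(X)=\fib\Big(X^{h\TT}\xrightarrow{\ (\varphi_p^{h\TT}-\mathrm{can})_p\ }\prod_p(X^{tC_p})^{h\TT}\Big).
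\]
\end{enumerate}
We write $(-)^\triv\colon\Sp\to\CycSp$ for the unique colimit-preserving symmetric monoidal functor.
\end{observation}

\begin{notation}
For a cyclotomic ring $A$, we write $\Mod(A)$ for the $\infty$-category of $A$-modules in $\CycSp$, and $\cD(A)$ for the full subcategory of dualizable objects. Given a map $A\to B$, we write $M_B=B\otimes_AM$.
\end{notation}

\begin{observation}\label{obs.lax}
The symmetric monoidal structure on a lax equalizer is defined by a pullback of $\infty$-operads, and passing to modules commutes with this pullback. So $\Mod(A)$ is again a lax equalizer, as a symmetric monoidal $\infty$-category. An object is an $A$-module $M$ in $\Sp^{B\TT}$ together with equivariant $A^{tC_p}$-linear maps
\[
A^{tC_p}\otimes_{\varphi_p,A}M\longrightarrow M^{tC_p}.
\]
\end{observation}

\begin{observation}\label{obs.nak}
Let $A\to B$ be a map of connective cyclotomic rings that is an isomorphism on $\pi_0$. If $M\in\Mod(A)$ is $k$-connective, then so is $M_B$, and $\pi_kM\cong\pi_kM_B$. Hence base change is conservative on bounded below modules, and it reflects their connectivity. This applies to all objects of $\cD(A)$, because their underlying $UA$-modules are perfect.
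\end{observation}

\begin{definition}[{\cite[\S2]{HL}}]
Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category.
\begin{enumerate}
\item An object $M$ is \emph{full} if the functor $M\otimes-$ is conservative.
\item An associative algebra $E$ is \emph{Azumaya} if it is dualizable and full, and the action map $E\otimes E^\op\to\End(E)$ is an equivalence.
\item A \emph{splitting module} for $E$ is a left $E$-module $M$ that is dualizable in $\cC$ and for which the action map $E\to\End(M)=M\otimes M^\vee$ is an equivalence.
\item The \emph{Brauer group} $\Br(\cC)$ is the group of Azumaya algebras under $\otimes$, where $E$ is identified with $E'$ if $E\otimes E'^{\,\op}$ has a splitting module.
\end{enumerate}
In particular, the class of $E$ is zero exactly when $E$ has a splitting module.
\end{definition}

\begin{observation}\label{obs.full}
Base change along a map of commutative algebras preserves Azumaya algebras. An object of $\Mod(A)$ is full whenever its underlying $UA$-module is full, because $U$ is conservative. The converse holds if $\TT$ acts trivially on the ring $A$. Indeed, in that case every $UA$-module lifts to $\Mod(A)$, with trivial action and zero Frobenius maps.
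\end{observation}

\begin{lemma}\label{lem.morita}
Let $M$ be a splitting module for an Azumaya algebra $E$ in $\cC$. Then $L\mapsto M\otimes L$ is an equivalence from the space of invertible objects of $\cC$ to the space of splitting modules for $E$.
\end{lemma}

\begin{proof}
The object $M$ is full because $M\otimes M^\vee$ is. So the functor $M\otimes-$ is conservative. It preserves limits and colimits, and its left adjoint is $M^\vee\otimes-$. The resulting monad is $E\otimes-$. By the Barr--Beck--Lurie theorem, $M\otimes-$ is a $\cC$-linear equivalence from $\cC$ to left $E$-modules.

Thus any splitting module $M'$ has the form $M\otimes L$. Since $M'\otimes-$ is an equivalence as well, $L$ is invertible. Conversely, if $L$ is invertible then $\End(M\otimes L)\simeq\End(M)$.
\end{proof}

\section{The connectivity of topological cyclic homology}\label{sec.conn}

In this section we prove Proposition \ref{prop.conn}, from which all of our lifting results are deduced.

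\begin{definition}
A spectrum has \emph{bounded torsion} if each of its homotopy groups is annihilated by some positive integer.
\end{definition}

\begin{prop}\label{prop.conn}
If a cyclotomic spectrum $X$ is $k$-connective and has bounded torsion, then $\TC(X)$ is $(k-1)$-connective.
\end{prop}

\begin{observation}\label{obs.torsion}
Spectra with bounded torsion are closed under shifts and cofibers. Let $R$ be a connective commutative ring spectrum, and let $N$ and $I$ be bounded below $R$-modules. If $I$ has bounded torsion, then so does $N\otimes_RI$. Indeed, each homotopy group of $N\otimes_RI$ depends only on a Postnikov truncation of $I$. Such a truncation is a finite extension of shifts of discrete modules, each of which is annihilated by a positive integer.
\end{observation}

\begin{remark}
The torsion hypothesis cannot be dropped. For $X=\ZZ^\triv$ and $j\geq0$, the map defining $\TC(X)$ is a homomorphism $\ZZ\to\prod_p\ZZ_p$ in degree $-2j$. It is never surjective, so $\TC(\ZZ^\triv)$ is not bounded below.
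\end{remark}

\begin{proof}[Proof of Proposition \ref{prop.conn}]
We may assume that $k=0$. Let $X_p$ be the $p$-localization of $X$. It is $p$-complete, and the map $X\to\prod_pX_p$ is a $\TT$-equivariant equivalence.

The prime $p$ acts invertibly on $\prod_{\ell\neq p}X_\ell$. Hence $X^{tC_p}\simeq X_p^{tC_p}$, and this spectrum is $p$-complete \cite[Lemma I.2.9]{NS}. It follows that $\varphi_p$ and the canonical map at $p$ both factor through the projection to $X_p$. Therefore
\[
\TC(X)\simeq\prod_p\fib\big(X_p^{h\TT}\longrightarrow(X_p^{tC_p})^{h\TT}\big).
\]

Fix $p$ and put $Y=X_p$. On $p$-complete spectra with $\TT$-action, $(-)^{h\TT}$ agrees with $(-)^{hC_{p^\infty}}$. Since $Y$ is bounded below, it underlies a genuine $p$-cyclotomic spectrum \cite[Theorem II.6.3]{NS}. By \cite[Theorem II.4.10]{NS}, the $p$th factor above is then the fiber of
\[
F-\mathrm{id}\colon\TR\longrightarrow\TR,\qquad\text{where }\TR=\lim_RY^{C_{p^n}}.
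\]
The fiber of $R\colon Y^{C_{p^n}}\to Y^{C_{p^{n-1}}}$ is the connective spectrum $Y_{hC_{p^n}}$. So this is a tower of connective spectra whose transition maps are surjective on $\pi_0$, and $\TR$ is connective. Thus each factor is $(-1)$-connective, and so is their product.
\end{proof}

\section{Patching dualizable modules}\label{sec.patch}

In this section we show that $\cD(-)$ preserves the two kinds of limits that appear in \S\ref{sec.base}.

\begin{prop}\label{prop.patch}
Let $A$ be a connective cyclotomic ring.
\begin{enumerate}
\item Suppose that $A=A_1\times_{A_{12}}A_2$ is a pullback of connective cyclotomic rings in which all four maps are isomorphisms on $\pi_0$. Then
\[
\cD(A)\xrightarrow{\ \sim\ }\cD(A_1)\times_{\cD(A_{12})}\cD(A_2).
\]
\item Suppose that $\cdots\to B_1\to B_0$ is a tower of commutative $A$-algebras. Suppose that the fiber of $A\to B_n$ is $k_n$-connective, where $k_n\geq1$ and $k_n\to\infty$. Then
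\[
\cD(A)\xrightarrow{\ \sim\ }\lim_n\cD(B_n).
\]
\end{enumerate}
\end{prop}

\begin{observation}\label{obs.tower}
Let $(X_n)$ be a tower of cyclotomic spectra such that the connectivity of the fiber of $X_{n+1}\to X_n$ tends to infinity. Homotopy fixed points preserve all limits, and homotopy orbits preserve connectivity. So each $(-)^{tC_p}$ preserves the underlying limit. By Observation \ref{obs.NS}(2), the limit is computed on underlying spectra. In particular, $\pi_k\lim_nX_n\cong\pi_kX_m$ for $m\gg0$.
\end{observation}

\begin{proof}[Proof of Proposition \ref{prop.patch}]
Dualizable objects are bounded below, and passing to dualizable objects commutes with limits of symmetric monoidal $\infty$-categories. So it suffices to prove both statements for the $\infty$-categories of bounded below modules.

In each case, the base change functor $F$ has a right adjoint $G$, which takes the limit of a compatible family. We will check that $G$ preserves bounded below objects, that the unit is an equivalence on them, and that $G$ is conservative on them. By a triangle identity, $G$ then carries the counit to an equivalence, and so the counit is an equivalence.

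In case (1), $G$ is a finite limit, so it preserves bounded below objects. The unit is an equivalence because $-\otimes_AM$ is exact. Let $(M_1,M_2,M_{12})$ be a nonzero compatible family. By Observation \ref{obs.nak}, its three terms have their lowest nonzero homotopy group in the same degree $k$, and both maps $\pi_kM_i\to\pi_kM_{12}$ are isomorphisms. So the map $\pi_kM_1\oplus\pi_kM_2\to\pi_kM_{12}$ has nonzero kernel, and $G$ of the family is nonzero.

In case (2), let $(M_n)$ be a nonzero compatible family of bounded below modules. By Observation \ref{obs.nak}, all $M_n$ have their lowest nonzero homotopy group in the same degree $k$, and the transition maps are isomorphisms on $\pi_k$. The fiber of $M_{n+1}\to M_n$ is
\[
\fib(B_{n+1}\to B_n)\otimes_{B_{n+1}}M_{n+1},
\]
whose connectivity tends to infinity. By Observation \ref{obs.tower}, the limit is $k$-connective and has nonzero $\pi_k$. Finally, if $M$ is a bounded below $A$-module, then the connectivity of the fiber of $M\to M_{B_n}$ tends to infinity. So the unit is an equivalence.
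\end{proof}

\section{Picard and Brauer groups along a torsion thickening}\label{sec.base}

In this section we prove Theorem \ref{intro.A} as Theorem \ref{thm.base.change}. Its proof comes at the end of the section, after three lemmas.

\begin{definition}
A \emph{torsion thickening} is a map of connective cyclotomic rings whose fiber is $1$-connective and has bounded torsion. Such a map is an isomorphism on $\pi_0$.
\end{definition}

\begin{definition}\label{defn.narrow}
Let $R$ be a connective commutative ring spectrum and let $P$ be a perfect $R$-module. Write $H_i(P)=\pi_i(\pi_0R\otimes_RP)$. We call $P$ \emph{narrow} if
\begin{itemize}
\item $H_i(P)=0$ for $|i|>1$,
\item each $H_i(P)$ is a projective $\pi_0R$-module, and
\item $H_0(P)$ is a faithful $\pi_0R$-module.
\end{itemize}
An object of $\cD(A)$ is narrow if its underlying $UA$-module is. Narrowness is preserved and reflected by base change along maps that are isomorphisms on $\pi_0$.
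\end{definition}

\begin{theorem}\label{thm.base.change}
Let $A\to B$ be a torsion thickening.
\begin{enumerate}
\item The map $\Pic(A)\to\Pic(B)$ is an isomorphism.
\item If $E$ is an Azumaya algebra over $A$, then every splitting module for $E_B$ is the base change of a splitting module for $E$. In particular, the map $\Br(A)\to\Br(B)$ is injective.
\item Every narrow Azumaya algebra over $B$ is the base change of a narrow Azumaya algebra over $A$.
\end{enumerate}
\end{theorem}

\begin{notation}\label{notn.tower}
Given a torsion thickening $A\to B$, we define commutative $A$-algebras by
\[
B_0=B,\qquad R_n=B_n\otimes_AB_n,\qquad B_{n+1}=B_n\times_{R_n}B_n .
\]
The pullback is taken along the two inclusions $i_1,i_2\colon B_n\to R_n$. The first projections $B_{n+1}\to B_n$ make $(B_n)$ into a tower. We write $\mu_n\colon R_n\to B_n$ for the multiplication, which is a retraction of both $i_1$ and $i_2$.
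\end{notation}

\begin{observation}\label{obs.steps}
Let $I_n$ be the fiber of $A\to B_n$. The square formed by $A$, $B_n$, $B_n$ and $R_n$ is the tensor square over $A$ of the map $A\to B_n$. Its total fiber is therefore $I_n\otimes_AI_n$, so that
\[
I_{n+1}\simeq I_n\otimes_AI_n .
\]
By induction and Observation \ref{obs.torsion}, $I_n$ is $2^n$-connective and has bounded torsion. The fiber of $\mu_n$ is equivalent to the cofiber of $i_1$, which is $B_n\otimes_A\Sigma I_n$. So $\mu_n$ is a torsion thickening with $2$-connective fiber.

Proposition \ref{prop.patch} now gives symmetric monoidal equivalences
\[
\cD(B_{n+1})\simeq\cD(B_n)\times_{\cD(R_n)}\cD(B_n)\qquad\text{and}\qquad\cD(A)\simeq\lim_n\cD(B_n).
\]
These induce equivalences on invertible objects, on algebras, and on modules over a fixed algebra in $\cD(A)$. So an object $x$ of any of these three kinds over $B_n$ lifts to $B_{n+1}$ as soon as its two base changes $i_1^*x$ and $i_2^*x$ are equivalent. A sequence of successive lifts determines a lift to $A$.
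\end{observation}

\begin{lemma}\label{lem.lift}
Let $A\to B$ be a torsion thickening with $k$-connective fiber $I$. Let $M\in\cD(A)$, and suppose that $M_B$ is $(1-k)$-connective. Then every map $B\to M_B$ in $\Mod(B)$ is the base change of a map $A\to M$.
\end{lemma}

\begin{proof}
We must show that $\pi_0\TC(M)\to\pi_0\TC(M_B)$ is surjective. By Observation \ref{obs.nak}, $M$ is $(1-k)$-connective. So the fiber $I\otimes_AM$ of $M\to M_B$ is $1$-connective, and it has bounded torsion by Observation \ref{obs.torsion}. Hence $\pi_{-1}\TC(I\otimes_AM)=0$ by Proposition \ref{prop.conn}.
\end{proof}

\begin{lemma}\label{lem.pic.inj}
Every torsion thickening $A\to B$ induces an injection $\Pic(A)\to\Pic(B)$.
\end{lemma}

\begin{proof}
Let $L$ be invertible, with an equivalence $B\simeq L_B$. By Lemma \ref{lem.lift} with $k=1$, this equivalence lifts to a map $A\to L$. The lift is an equivalence by Observation \ref{obs.nak}.
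\end{proof}

\begin{lemma}\label{lem.narrow}
A narrow module $P$ over a connective commutative ring spectrum $R$ is full.
\end{lemma}

\begin{proof}
Choose finitely generated projective $R$-modules $Q_i$ with $\pi_0Q_i=H_i(P)$. The module $P$ is $(-1)$-connective, and $\pi_{-1}P=H_{-1}(P)$. So there is a map $\Sigma^{-1}Q_{-1}\to P$ that is an isomorphism on $\pi_{-1}$. Its cofiber $P'$ is connective. The long exact sequences show that $\pi_0P\to\pi_0P'$ is surjective, and that
\[
\pi_0P'=H_0(P')\cong H_0(P).
\]
Hence there is a map $Q_0\to P$ that is an isomorphism on $H_0$.

The dual of $P$ is also narrow. Applying the same argument to it and dualizing, we obtain a map $P\to Q_0$ that is an isomorphism on $H_0$. The composite $Q_0\to P\to Q_0$ is an equivalence, so $Q_0$ is a retract of $P$.

A faithful finitely generated projective module over a commutative ring is a generator. So $R$ is a retract of a finite sum of copies of $Q_0$, and $P$ is full.
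\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.base.change}]
We use Notation \ref{notn.tower} and Observation \ref{obs.steps} throughout.

(1) Injectivity is Lemma \ref{lem.pic.inj}. For surjectivity, let $L$ be invertible over $B_n$. The objects $i_1^*L$ and $i_2^*L$ both become $L$ after base change along $\mu_n$. They are therefore equivalent, by Lemma \ref{lem.pic.inj} applied to $\mu_n$. So $L$ lifts to $B_{n+1}$. By induction, every invertible $B$-module lifts to $A$.

(2) Let $M$ be a splitting module for $E_{B_n}$. Then $i_1^*M$ and $i_2^*M$ are both splitting modules for $E_{R_n}$. By Lemma \ref{lem.morita}, there is an equivalence of $E_{R_n}$-modules
\[
i_2^*M\simeq i_1^*M\otimes L
\]
for some $L\in\Pic(R_n)$. Base change along $\mu_n$ gives an equivalence $M\simeq M\otimes\mu_n^*L$ of $E_{B_n}$-modules. So $\mu_n^*L$ is trivial by Lemma \ref{lem.morita}, and then $L$ is trivial by Lemma \ref{lem.pic.inj}.

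Thus $M$ lifts to an $E_{B_{n+1}}$-module in $\cD(B_{n+1})$. The lift is a splitting module by Observation \ref{obs.nak}. In the limit we obtain an $E$-module in $\cD(A)$, which is a splitting module for the same reason.

(3) Let $E$ be a narrow Azumaya algebra over $B_n$, and put $E'=i_1^*E$ and $E''=i_2^*E$. We claim that $E'\simeq E''$ as algebras over $R_n$.

The base change of the Azumaya algebra $E'\otimes E''^{\,\op}$ along $\mu_n$ is $E\otimes E^\op$, which has the splitting module $E$. Apply part (2) to the torsion thickening $\mu_n$. This gives an $(E',E'')$-bimodule $P\in\cD(R_n)$ and an equivalence of bimodules $\mu_n^*P\simeq E$.

Now $E$ is $(-1)$-connective and the fiber of $\mu_n$ is $2$-connective. By Lemma \ref{lem.lift}, the unit map $B_n\to E$ lifts to a map $x\colon R_n\to P$. Acting on $x$ from the left and from the right gives maps $E'\to P$ and $E''\to P$. Both become equivalences after base change along $\mu_n$, so both are equivalences.

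The second map identifies $P$ with the free right $E''$-module of rank one. The left action is therefore an algebra map $E'\to\End_{E''}(P)\simeq E''$. Its underlying map is the composite $E'\simeq P\simeq E''$. This proves the claim.

So $E$ lifts to an algebra $\widetilde E$ in $\cD(B_{n+1})$. This lift is narrow, and hence full by Lemma \ref{lem.narrow} and Observation \ref{obs.full}. The map $\widetilde E\otimes\widetilde E^\op\to\End(\widetilde E)$ is an equivalence by Observation \ref{obs.nak}. Thus $\widetilde E$ is a narrow Azumaya algebra, and the induction continues. The resulting algebra in $\cD(A)$ is narrow and Azumaya for the same reasons.
\end{proof}

\part{The Picard and Brauer groups}\label{part.two}

\section{Gluing data for dualizable cyclotomic $\cO$-modules}\label{sec.gluing}

In this section we describe dualizable modules over the $\ZZ$-linearization of $\Sph_\cO$ (Proposition \ref{prop.gluing}). We then compute the invertible objects of the $\infty$-categories that occur in this description (Lemma \ref{lem.local.pic}).

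\begin{notation}
From now on we fix $\cO=\cO_K[1/\Delta]$ as in Theorem \ref{intro.D}. The case $\cO=\ZZ$ is allowed, and it suffices for Theorems \ref{intro.B} and \ref{intro.C}.
\begin{enumerate}
\item Since $\Sph_\cO$ is \'etale over $\Sph$, the map $\Sph_\cO\to\THH(\Sph_\cO)$ is an equivalence \cite{Mathew}. This makes $\Sph_\cO$ a cyclotomic ring. We put
\[
\cO^\cyc=\Sph_\cO\otimes\ZZ^\triv .
\]
Its underlying ring spectrum is the discrete ring $\cO$, on which $\TT$ necessarily acts trivially.
\item We write $\cP=\Perf(\cO)^{B\TT}$ and $\cT_p=\Mod_{\cO^{tC_p}}(\Sp^{B\TT})$.
\item We define functors $\fr_p,\ta_p\colon\cP\to\cT_p$ by
\[
\fr_p(M)=\cO^{tC_p}\otimes_{\varphi_p,\cO}M\qquad\text{and}\qquad\ta_p(M)=M^{tC_p},
\]
where $\varphi_p$ is the Frobenius of $\cO^\cyc$.
\end{enumerate}
\end{notation}

\begin{observation}\label{obs.examples}
Both of the maps
\[
\cO^\cyc\longleftarrow\Sph_\cO\longrightarrow\THH(\cO)\simeq\Sph_\cO\otimes\THH(\ZZ)
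\]
are torsion thickenings. For the first, this holds because the positive stable stems are finite. For the second, we use in addition that $\pi_0\THH(\ZZ)=\ZZ$, that $\pi_1\THH(\ZZ)=0$, and that $\pi_i\THH(\ZZ)$ is finite for $i>0$ \cite{Bok}. In both cases the property passes from $\Sph$ to $\Sph_\cO$ by Observation \ref{obs.torsion}.
\end{observation}

\begin{prop}\label{prop.gluing}
The functors $\fr_p$ and $\ta_p$ are symmetric monoidal, and there is a symmetric monoidal equivalence
\[
\cD(\cO^\cyc)\simeq\mathrm{Eq}\Big(\fr,\ta\colon\cP\rightrightarrows\prod_p\cT_p\Big).
\]
In other words, a dualizable cyclotomic $\cO^\cyc$-module is an object $M\in\cP$ together with an equivalence $\fr_pM\simeq\ta_pM$ for each $p$.
\end{prop}

\begin{observation}\label{obs.units}
The unit $\one\in\cT_p$ has underlying homotopy ring $(\cO/p)[t^{\pm1}]$, where $|t|=-2$. Its endomorphism ring spectrum $(\cO^{tC_p})^{h\TT}$ is the $p$-completion of $\cO^{t\TT}$ \cite[Lemma II.4.2]{NS}. Hence
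\[
\pi_0\End_{\cT_p}(\one)=\cO_p,\qquad\text{while}\qquad\pi_0\End_\cP(\one)=\cO .
\]
The functor $\ta_p$ induces the canonical map $\cO\to\cO_p$.

On $\pi_0$, the map $\varphi_p\colon\cO\to\cO^{tC_p}$ is the $p$th power map $\cO\to\cO/p$. This is because the Frobenius of $\THH$ restricts to the Tate-valued Frobenius \cite[Corollary IV.2.4, Example IV.1.2]{NS}. So $\fr_p$ induces a ring map $\cO\to\cO_p$ that lifts the $p$th power map. As $\cO$ is \'etale over $\ZZ$, this lift is $\sigma_p$.
\end{observation}

\begin{lemma}\label{lem.local.pic}
We have $\Pic(\cP)=\ZZ\times\Pic(\cO)$ and $\Pic(\cT_p)=\prod_{v\mid p}\ZZ/2$. The two homomorphisms $\fr_p,\ta_p\colon\Pic(\cP)\to\Pic(\cT_p)$ are equal.
\end{lemma}

\begin{proof}
The space of invertible objects of $\Perf(\cO)$ is a $1$-type, with $\pi_0=\ZZ\times\Pic(\cO)$ and $\pi_1=\cO^\times$. Since $B\TT$ is simply connected, $\cP$ has the same space of invertible objects.

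The idempotents of $\cO_p=\prod_{v\mid p}\cO_v$ decompose $\cT_p$ as a product $\prod_{v\mid p}\cT_v$. Since $v$ is unramified, the underlying homotopy ring of the unit of $\cT_v$ is the graded field $(\cO/v)[t^{\pm1}]$. Let $L\in\cT_v$ be invertible. Then $\pi_*L$ is free on one generator $x$, say of degree $i$, and so it is concentrated in a single parity.

Filter $L^{h\TT}$ by the skeleta of $B\TT$. All cells are even-dimensional, so the maps in the resulting tower are surjective on homotopy groups. Hence $x$ lifts to $\pi_iL^{h\TT}$, and the lift is an equivalence $\Sigma^i\one\simeq L$ in $\cT_v$. Taking $L=\one$ and $x=t^{-1}$ shows that $\Sigma^2\one\simeq\one$. On the other hand $\Sigma\one\not\simeq\one$, by parity. So $\Pic(\cT_v)=\ZZ/2$, and an invertible object is determined by the parity of its homotopy groups.

Finally, let $\ell$ be an invertible $\cO$-module in degree zero. Both $\fr_p(\Sigma^n\ell)$ and $\ta_p(\Sigma^n\ell)$ have their homotopy groups in degrees congruent to $n$ modulo $2$. So they are equivalent.
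\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.gluing}]
The functor $\fr_p$ is an extension of scalars, so it is symmetric monoidal. The functor $\ta_p$ is exact and lax symmetric monoidal, and it preserves the unit.

An object of $\cP$ has a finite Postnikov tower, whose layers are shifts of finitely generated $\cO$-modules. These carry the trivial action because $\TT$ is connected, and they are perfect because $\cO$ is regular. So $\cP$ is the thick subcategory generated by its unit. The map
\[
\ta_pM\otimes\ta_pN\longrightarrow\ta_p(M\otimes N)
\]
is an equivalence for $M=\one$, and hence for all $M\in\cP$. Thus $\ta_p$ is symmetric monoidal.

Consider the full subcategory of $\Mod(\cO^\cyc)$ on the objects whose underlying $\cO$-module is perfect. It contains all dualizable objects. By Observation \ref{obs.lax}, it is the lax equalizer of $\fr$ and $\ta$. On this subcategory, the Frobenius maps form a symmetric monoidal transformation between symmetric monoidal functors. Such a transformation is invertible on dualizable objects. Conversely, an object of the equalizer is dualizable, because its image in $\cP$ is.
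\end{proof}

\section{The Picard group}\label{sec.pic}

In this section we prove the statements about Picard groups in Theorems \ref{intro.B} and \ref{intro.D}.

\begin{theorem}\label{thm.pic}
Base change gives isomorphisms
\[
\Pic(\cO^\cyc)\cong\Pic(\Sph_\cO)\cong\Pic(\THH(\cO)),
\]
and there is an exact sequence
\[
\cO^\times\xrightarrow{\ a\mapsto(\sigma_p(a)/a)_p\ }\prod_p\cO_p^\times\longrightarrow\Pic(\cO^\cyc)\longrightarrow\ZZ\times\Pic(\cO)\longrightarrow0 .
\]
The second map sends $u$ to the unit of $\cP$ with gluing maps $u_p$.
\end{theorem}

\begin{proof}
The isomorphisms follow from Theorem \ref{thm.base.change}(1) and Observation \ref{obs.examples}.

Passing to spaces of invertible objects commutes with limits. So Proposition \ref{prop.gluing} gives an exact sequence
\[
\pi_0\mathrm{Aut}_\cP(\one)\to\prod_p\pi_0\mathrm{Aut}_{\cT_p}(\one)\to\Pic(\cO^\cyc)\to\Pic(\cP)\to\prod_p\Pic(\cT_p),
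\]
whose first and last maps are the difference of $\fr$ and $\ta$. Observation \ref{obs.units} identifies the first map. Lemma \ref{lem.local.pic} identifies $\Pic(\cP)$ and shows that the last map is zero.
\end{proof}

\begin{notation}
The ring spectrum $(\Sph^{tC_p})^{h\TT}$ is $p$-complete, so its $\pi_0$ is a $\ZZ_p$-algebra. For $u\in\prod_p\ZZ_p^\times$, we let $\Sph(u)$ be $\Sph$ with the trivial action and with Frobenius maps $u_p\in\pi_0(\Sph^{tC_p})^{h\TT}$. Then $\Sph(1)$ is the unit of $\CycSp$, and $\Sph(u)\otimes\Sph(u')\simeq\Sph(uu')$.
\end{notation}

\begin{cor}\label{cor.pic.sphere}
The homomorphism
\[
\ZZ\times\prod_p\ZZ_p^\times\longrightarrow\Pic(\CycSp),\qquad(n,u)\longmapsto\Sigma^n\Sph(u),
\]
is an isomorphism. So is the base change map $\Pic(\CycSp)\to\Pic(\THH(\ZZ))$.
\end{cor}

\begin{proof}
Take $\cO=\ZZ$ in Theorem \ref{thm.pic}. Each $\sigma_p$ is the identity, so the first map of the exact sequence is trivial. Also $\Pic(\ZZ)=0$. The object $\Sph(u)\otimes\ZZ^\triv$ is the image of $u$ under the second map, and the suspensions of the unit split the third.
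\end{proof}

\section{The Brauer group}\label{sec.br}

In this section we prove the statements about Brauer groups in Theorems \ref{intro.C} and \ref{intro.D}. We first state the general result, and we prove it after constructing the parity invariant.

\begin{theorem}\label{thm.br}
Base change gives an isomorphism $\Br(\Sph_\cO)\cong\Br(\cO^\cyc)$ and an injection $\Br(\Sph_\cO)\to\Br(\THH(\cO))$. There is an exact sequence
\[
0\longrightarrow\prod_v\ZZ/2\longrightarrow\Br(\cO^\cyc)\longrightarrow\Br(\cO)\longrightarrow0 .
\]
\end{theorem}

\begin{observation}\label{obs.azumaya}
By Proposition \ref{prop.gluing} and Observation \ref{obs.full}, an Azumaya algebra over $\cO^\cyc$ consists of the following data:
\begin{itemize}
\item an algebra $E$ in $\cP$ whose underlying $\cO$-algebra is Azumaya, and
\item an equivalence of algebras $\varphi_p\colon\fr_pE\simeq\ta_pE$ for each $p$.
\end{itemize}
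The algebra $\fr_pE$ is Azumaya in $\cT_p$, since fullness can be checked after forgetting the action.

The Brauer group of the derived $\infty$-category of $\cO$ is $H^1_{\text{\'et}}(\cO;\ZZ)\times H^2_{\text{\'et}}(\cO;\mathbb{G}_m)$ \cite{Toen,AG}. Since $\cO$ is a Dedekind domain, this is the classical Brauer group $\Br(\cO)$. So forgetting the action and the Frobenius maps defines a homomorphism $\Br(\cO^\cyc)\to\Br(\cO)$.
\end{observation}

\begin{lemma}\label{lem.equivariant}
Let $E$ be an algebra in $\cP$ whose underlying $\cO$-algebra is Azumaya and has a splitting module. Then $E$ has a splitting module in $\cP$.
\end{lemma}

\begin{proof}
Regard $E$ as a family of algebras $E_b$ indexed by $b\in B\TT$. Let $Z\to B\TT$ be the map of spaces whose fiber over $b$ is the space of splitting modules for $E_b$. We need a section of this map.

Choose a point $M$ in one fiber, and let $Z_0$ be its component in $Z$. The base $B\TT$ is simply connected. So by Lemma \ref{lem.morita}, the fiber of $Z_0\to B\TT$ is a $K(\cO^\times,1)$. Such a fibration is classified by an element of
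\[
H^2(B\TT;\cO^\times)=\mathrm{Hom}(\pi_2B\TT,\cO^\times),
\]
namely its boundary homomorphism.

Forgetting the module structure gives a map from $Z_0$ to the space of perfect $\cO$-modules. The composite
\[
\cO^\times\longrightarrow\pi_1Z_0\longrightarrow\pi_0\mathrm{Aut}_\cO(M)
\]
sends $a$ to $a\cdot\mathrm{id}_M$. Since $M$ is full, we have $M\otimes_\cO K\neq0$, so this composite is injective. Hence the boundary homomorphism vanishes, and a section exists.
\end{proof}

\begin{definition}
Let $(E,\varphi)$ be an Azumaya algebra over $\cO^\cyc$ whose class in $\Br(\cO)$ is zero. Choose a splitting module $M\in\cP$ by Lemma \ref{lem.equivariant}. Via $\varphi_p$, both $\fr_pM$ and $\ta_pM$ are splitting modules for $\fr_pE$. By Lemma \ref{lem.morita}, there is a unique $L_p\in\Pic(\cT_p)$ with
\[
\fr_pM\simeq\ta_pM\otimes L_p
\]
as $\fr_pE$-modules. The \emph{parity} of $(E,\varphi)$ is the element
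\[
\varepsilon(E,\varphi)=(L_p)_p\in\prod_p\Pic(\cT_p)=\prod_v\ZZ/2 .
\]
\end{definition}

\begin{lemma}\label{lem.parity}
The parity defines an isomorphism from the kernel of $\Br(\cO^\cyc)\to\Br(\cO)$ to $\prod_v\ZZ/2$. Every class in this kernel has a representative whose underlying algebra is $\End(\cO\oplus\Sigma\cO)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.morita}, any other splitting module for $E$ in $\cP$ has the form $M\otimes\ell$ with $\ell\in\Pic(\cP)$. This choice replaces $L_p$ by $L_p\otimes\fr_p\ell\otimes(\ta_p\ell)^{-1}$, which equals $L_p$ by Lemma \ref{lem.local.pic}. So $\varepsilon$ does not depend on $M$. It is additive under tensor products, because a tensor product of splitting modules is a splitting module.

By Proposition \ref{prop.gluing}, a splitting module for $(E,\varphi)$ is a splitting module $M\in\cP$ together with equivalences $\fr_pM\simeq\ta_pM$ of $\fr_pE$-modules. Such data exist exactly when $\varepsilon(E,\varphi)=0$. Hence $\varepsilon$ descends to an injective homomorphism on the kernel.

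For surjectivity, let $(L_p)_p$ be given. Take $M=\cO\oplus\Sigma\cO$ with the trivial action. Both $\fr_pM$ and $\ta_pM$ are equivalent to $\one\oplus\Sigma\one$. Since $\Sigma^2\one\simeq\one$, tensoring with $L_p$ does not change this object. So we may choose equivalences $\fr_pM\simeq\ta_pM\otimes L_p$. They induce equivalences of algebras
\[
\varphi_p\colon\fr_p\End(M)\simeq\End(\ta_pM\otimes L_p)\simeq\ta_p\End(M).
\]
Then $(\End(M),\varphi)$ is an Azumaya algebra with parity $(L_p)_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.br}]
Let $D$ be a classical Azumaya $\cO$-algebra of rank $d^2$, with the trivial $\TT$-action. On perfect modules with trivial action, $\fr_p$ and $\ta_p$ are extensions of scalars along two maps of commutative ring spectra $\cO\to(\cO^{tC_p})^{h\TT}$. The target is $p$-complete, so both maps factor through $\cO_p$.

The ring $\cO_p$ is a finite product of complete local rings with finite residue fields. Hence $D\otimes_\cO\cO_p$ is a matrix algebra. It follows that $\fr_pD$ and $\ta_pD$ are both equivalent to $\End(\one^{\oplus d})$. Choosing an equivalence between them for each $p$ lifts $D$ to an Azumaya algebra over $\cO^\cyc$. Together with Lemma \ref{lem.parity}, this establishes the exact sequence.

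It also shows that every class in $\Br(\cO^\cyc)$ has a representative with underlying algebra $D\otimes\End(\cO\oplus\Sigma\cO)$. This algebra is narrow. The statements about base change now follow from Theorem \ref{thm.base.change}(2) and (3) and Observation \ref{obs.examples}.
\end{proof}

\begin{cor}\label{cor.br.sphere}
The parity of the $\ZZ$-linearization is an isomorphism
\[
\Br(\CycSp)\xrightarrow{\ \cong\ }\prod_p\ZZ/2 .
\]
Every class has a representative with underlying ring spectrum $\End(\Sph\oplus\Sigma\Sph)$. Every representative of a nonzero class has underlying ring spectrum $\End(X)$ for a finite spectrum $X$ with $\chi(X)=0$.
\end{cor}

\begin{proof}
The isomorphism is the case $\cO=\ZZ$ of Theorem \ref{thm.br}, since $\Br(\ZZ)=0$.

Let $E$ be an Azumaya algebra in $\CycSp$. By Observation \ref{obs.full}, $UE$ is an Azumaya algebra in spectra. Since the Brauer group of the sphere vanishes \cite{AG}, we have $UE\simeq\End(X)$ for a finite spectrum $X$. Let $M\in\cP$ be a splitting module for $E\otimes\ZZ^\triv$. By Lemma \ref{lem.morita}, $X\otimes\ZZ$ is a shift of the complex underlying $M$.

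Suppose that $E$ is a lift, given by Theorem \ref{thm.base.change}(3), of one of the algebras constructed in Lemma \ref{lem.parity}. Then $X\otimes\ZZ$ is a shift of $\ZZ\oplus\Sigma\ZZ$. So $X$ has two cells in adjacent dimensions, attached by a map of degree zero, and $X$ is a shift of $\Sph\oplus\Sigma\Sph$.

Suppose instead that the class of $E$ is nonzero. Then $\fr_pM\simeq\Sigma\ta_pM$ for some $p$. Symmetric monoidal functors preserve traces of identity maps, so $\chi(M)=-\chi(M)$ in $\pi_0\End_{\cT_p}(\one)=\ZZ_p$. Hence $\chi(X)=\pm\chi(M)=0$.
\end{proof}

\begin{thebibliography}{AMMN}

\bibitem[AG]{AG}
B.~Antieau and D.~Gepner, \emph{Brauer groups and \'etale cohomology in derived algebraic geometry}, Geom. Topol. \textbf{18} (2014).

\bibitem[AMMN]{AMMN}
B.~Antieau, A.~Mathew, M.~Morrow and T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. \textbf{171} (2022).

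\bibitem[AN]{AN}
B.~Antieau and T.~Nikolaus, \emph{Cartier modules and cyclotomic spectra}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[AMR]{AMR}
D.~Ayala, A.~Mazel-Gee and N.~Rozenblyum, \emph{Derived Mackey functors and $C_{p^n}$-equivariant cohomology}, arXiv:2105.02456.

\bibitem[BRS]{BRS}
A.~Baker, B.~Richter and M.~Szymik, \emph{Brauer groups for commutative $S$-algebras}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem[B\"ok]{Bok}
M.~B\"okstedt, \emph{The topological Hochschild homology of $\ZZ$ and $\ZZ/p$}, preprint, Bielefeld, 1985.

\bibitem[FLM]{FLM}
H.~Fausk, L.~G.~Lewis, Jr. and J.~P.~May, \emph{The Picard group of equivariant stable homotopy theory}, Adv. Math. \textbf{163} (2001).

\bibitem[HL]{HL}
M.~J.~Hopkins and J.~Lurie, \emph{On Brauer groups of Lubin--Tate spectra I}, preprint, 2017.

\bibitem[Kal]{Kaledin}
D.~Kaledin, \emph{Cyclotomic complexes}, Izv. Math. \textbf{77} (2013).

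\bibitem[Kra]{Krause}
A.~Krause, \emph{The Picard group in equivariant homotopy theory via stable module categories}, arXiv:2008.05551.

\bibitem[Lur]{SAG}
J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Mat]{Mathew}
A.~Mathew, \emph{THH and base-change for Galois extensions of ring spectra}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[NS]{NS}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[To\"e]{Toen}
B.~To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. \textbf{189} (2012).

\end{thebibliography}

\end{document}
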